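\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Trees}{\operatorname{Trees}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Forest formulas for Kazhdan--Lusztig polynomials]{Forest formulas for
Kazhdan--Lusztig polynomials in parabolic double cosets}
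\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive formula for the Kazhdan--Lusztig polynomial $P_{x,w}$ when
$x$ and $w$ lie in the same double coset of two finite parabolic subgroups of an
arbitrary Coxeter group.  The double coset is encoded by a bipartite graph, and
the formula comes from an identity that replaces this graph by finite pieces of
its cyclic covers until only trees remain.  If the irreducible factors of the two
subgroups have bounded order, every summand can be computed in polynomial time,
so the coefficients of $P_{x,w}$ are in $\sP$.  In the symmetric group this
applies to all pairs of permutations that agree on a grid of bounded mesh, a
family that contains the Kashiwara--Saito singularity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Kazhdan--Lusztig polynomials $P_{x,w}(q)$ of a Coxeter group were defined in
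\cite{KL79} by a recursion that involves subtraction.  Their coefficients are
nevertheless nonnegative.  This was proved for Weyl groups by means of
intersection cohomology \cite{KL80}, and for all Coxeter groups by means of the
Hodge theory of Soergel bimodules \cite{EW}.  Neither proof says what the
coefficients count, and the general closed formulas \cite{Brenti,BB} have signs.
A standard way to make the question precise is to ask whether the coefficients
lie in $\sP$, that is, whether they count objects of polynomial size that can be
recognized in polynomial time \cite{Pak}.

Deodhar \cite{Deodhar} suggested that the objects should be masks on a reduced
expression, and Libedinsky and Williamson \cite{LW} refined his proposal using
Soergel bimodules.  The known positive rules concern special elements $w$.  They
include the formula of Lascoux and Sch\"utzenberger for cograssmannian
permutations \cite{LS}, its extensions by Boe \cite{Boe} and Lascoux
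\cite{Lascoux}, and the formula of Billey and Warrington for $321$-hexagon-avoiding
permutations \cite{BW}.  Jones and Woo \cite{JW} realized the cograssmannian
formula by masks in two ways.  The cograssmannian and $321$-hexagon-avoiding cases
are governed by small resolutions \cite{Zel,BW}, and the singularities that occur
are mild.  For instance, cograssmannian Schubert varieties have irreducible
characteristic cycles \cite{BFL}, a property that fails in $S_8$ at the
singularity of Kashiwara and Saito \cite{KS}.

In this paper we give a positive rule that makes no use of a resolution and places
no condition on the shape of $w$.  We ask instead that $x$ and $w$ look the same at
a bounded scale.  Cut the rows and the columns of an $N\times N$ matrix into
intervals of length at most $k$, and suppose that the permutation matrices of $x$
and $w$ have the same number of $1$'s in each cell of the resulting grid.  We prove
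that, for every fixed $k$, the coefficients of $P_{x,w}$ for such pairs are in
$\sP$.  The Kashiwara--Saito singularity already occurs for $k=4$.  More generally,
the result holds in every Coxeter group, for $x$ and $w$ in a double coset
$W_IdW_J$ such that the irreducible factors of $W_I$ and $W_J$ have bounded order.
To our knowledge, no positive rule was known for this family, even in type $A$.

The factors of $W_I$ and $W_J$ are the vertices of a bipartite graph, whose edges
are the factors of $W_I\cap dW_Jd^{-1}$.  This graph can be arbitrary, subject to
a bound on its degrees.  On a tree the Kazhdan--Lusztig recursion can be carried
out from the leaves inward, so the difficulty lies in the cycles.  Our main tool is
a covering formula that removes them.  It states that a coefficient of a
Kazhdan--Lusztig element in a hybrid basis of Grojnowski and Haiman \cite{GH} is a
sum, without signs, of coefficients of the same kind attached to finite pieces of a
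cyclic cover of the graph.  These pieces belong to other Coxeter groups, in which a
factor may have several copies.  Repeating the construction writes $P_{x,w}$ as a
sum over forests.  This part of the argument needs no bound on the factors.

The proof combines several known ideas.  We treat the Kazhdan--Lusztig basis as a
Birkhoff factorization and expand it in the manner of Atkinson \cite{Atkinson};
the result is a relative of Brenti's lattice path formula \cite{Brenti}.  The
kernels in this expansion add up to Greene's rational functions \cite{Greene},
which are valuations on cones \cite{BFLR}.  We then translate the walls of these
cones, as in the fan displacement rule of Fulton and Sturmfels \cite{FS}.  The
outcome resembles Weist's computation of Euler characteristics of quiver moduli on
covering quivers \cite{Weist}.  The factorization of the Kazhdan--Lusztig matrix
through a chain of hybrid bases is taken from \cite{BMS}.

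Our results do not settle the general problem.  When $W_I$ and $W_J$ each have a
single large factor, the graph has no structure to exploit.  The objects that we
count are not masks.  Finally, the weights of the trees are nonnegative by the
positivity theorem for hybrid bases \cite{GH,XZ}, so we do not obtain a new proof
of nonnegativity.  It would be interesting to find an elementary rule for these
weights, since by our formula it would extend to all graphs.

Section~\ref{s:bases} describes the bimodule of a double coset in terms of
commuting operators indexed by the vertices of the graph.
Section~\ref{s:integral} gives an integral formula for the hybrid coefficients.
The first main result is the covering formula, Theorem~\ref{t:cover}, which we
prove in Section~\ref{s:cover}.  In Section~\ref{s:forest} we evaluate the weights
of trees and deduce the other two main results, the forest formula
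(Theorem~\ref{t:forest}) and membership in $\sP$ (Theorem~\ref{t:sharpP}).

\section{Bases for Hecke bimodules}\label{s:bases}

\subsection{Hecke algebras}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $W_T$ denote
the parabolic subgroup generated by $T\subseteq S$.  The {\bf Hecke algebra}
$\cH(W)$ has a basis $\{H_w\}$ over $\Z[v,v^{-1}]$, with $H_xH_y=H_{xy}$ when
$\ell(xy)=\ell(x)+\ell(y)$ and $H_s^2=1+(v^{-1}-v)H_s$ for $s\in S$.  The {\bf bar
involution} is the ring automorphism with $\overline v=v^{-1}$ and
$\overline{H_w}=H_{w^{-1}}^{-1}$.  The difference $\overline{H_w}-H_w$ is a
combination of $H_y$ with $\ell(y)<\ell(w)$.  The {\bf Kazhdan--Lusztig element}
\[ C_w=\sum_x h_{x,w}H_x \]
is the unique bar-invariant element with $h_{w,w}=1$ and $h_{x,w}\in v\Z[v]$ for
$x\neq w$.  It is the element $C_w'$ of \cite{KL79}, and
$h_{x,w}=v^{\ell(w)-\ell(x)}P_{x,w}(v^{-2})$.

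For $T\subseteq S$, the products $H_aC_y$, where $y\in W_T$ and $a$ is shortest in
$aW_T$, form the {\bf hybrid basis} of $\cH(W)$.  The next theorem is due to
Grojnowski and Haiman for Weyl groups of symmetrizable Kac--Moody algebras (see
also \cite[Theorem B]{BMS}), which is all that is needed in type $A$.  The general
case is due to Xie and Zhou.

\begin{theorem}{\bf \cite{GH}, \cite[Corollary 1.2]{XZ}}\label{t:hybrid}
The coefficients of $C_w$ in the hybrid basis lie in $\N[v]$.  The same holds for
the basis of products $C_yH_a$ with $a$ shortest in $W_Ta$.
\end{theorem}

Taking $T=\emptyset$ gives $h_{x,w}\in\N[v]$.

\subsection{Double cosets and networks}

Let $I,J\subseteq S$, and let $d$ be the shortest element of $W_IdW_J$.  Put
$K=I\cap dJd^{-1}$, and identify $K$ with the subset $d^{-1}Kd$ of $J$.  Every
element of the double coset is uniquely of the form $a\,u\,d\,a'$, where
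$u\in W_K$, $a\in W_I$ is shortest in $aW_K$, and $a'\in W_J$ is shortest in
$W_Ka'$.  The lengths of the four factors add; see \cite[Section 2]{BKPST}.  The
bimodule
\[ M=\cH(W_I)\otimes_{\cH(W_K)}\cH(W_J) \]
therefore has a basis $H_z=H_aH_u\otimes H_{a'}$ indexed by the elements
$z=auda'$ of the double coset.  It has a bar involution
$\overline{h\otimes h'}=\overline h\otimes\overline{h'}$.  The following reduction
is standard.

\begin{lemma}\label{l:coset}
For $w\in W_IdW_J$, the sum $\sum_{x\in W_IdW_J}h_{x,w}H_x$ is the unique
bar-invariant element of $M$ lying in $H_w+\sum_z v\Z[v]H_z$.
\end{lemma}

\begin{proof}
Let $\cI\subseteq\cH(W)$ be the $(\cH(W_I),\cH(W_J))$-bimodule generated by the
$H_y$ with $\ell(y)<\ell(d)$.  It is bar-stable, it is spanned by the $H_y$ in a
union of double cosets other than $W_IdW_J$, and it contains
$\overline{H_d}-H_d$.  Hence $\cI'=\cH(W_I)H_d\cH(W_J)+\cI$ is bar-stable and
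spanned by standard basis elements, so the recursive construction of $C_w$ takes
place inside $\cI'$.  The map $h\otimes h'\mapsto hH_dh'$ identifies $M$ with
$\cI'/\cI$ and respects the bases and the bar involutions.  The image of $C_w$ is
the required element.  It is unique because the bar involution is unitriangular.
\end{proof}

We denote this element of $M$ by $C_w$ as well.  It depends only on $W_I$, $W_J$
and the common subgroup $W_K$, and we now record these data in a form that can be
cut into pieces.

\begin{definition}
A {\bf network} consists of a finite set $B$ of {\bf vertices}, each declared to
be left or right, and a finite set of {\bf edges}.  An edge is either {\bf full},
meaning that it is incident to one left and one right vertex, or {\bf loose},
meaning that it is incident to a single vertex.  Each vertex $b$ carries a finite
Coxeter group $W_b$ and each edge $e$ carries a nontrivial finite Coxeter group
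$W_e$.  For every $b$, the Coxeter group $\prod_{e\ni b}W_e$ is identified with a
standard parabolic subgroup $K_b$ of $W_b$.  The {\bf graph} of the network
consists of the vertices and the full edges.
\end{definition}

If $W_I$ and $W_J$ are finite, the double coset $W_IdW_J$ has a network.  Its left
and right vertices are the irreducible factors of $W_I$ and $W_J$.  Its edges are
the irreducible factors of $W_K$, each joining the two vertices that contain it.

\begin{example}\label{e:grid}
In $S_N$, the sets $I$ and $J$ divide the values and the positions into intervals,
and so divide a permutation matrix into cells.  Two permutations lie in the same
double coset exactly when they have the same number of $1$'s in each cell.  The
vertices are the intervals of length at least two.  A cell with $r\geq2$ entries
equal to $1$ is an edge with group $S_r$.  By placing two entries in each of a
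chosen set of cells, we see that every simple bipartite graph with degrees at most
$k/2$ arises from intervals of length at most $k$.

The Kashiwara--Saito singularity is that of $w=[62845173]$ along $x=[21654387]$;
see \cite{KS} and \cite[Section 3]{Wil}.  Both permutations have two of the values
$1,\dots,4$ in their first four positions.  They therefore lie in a double coset
whose graph is a $4$-cycle, with $W_b=S_4$ and $W_e=S_2$ throughout.
\end{example}

Given any network, let $W_L$ be the product of the groups of the left vertices and
of the loose edges at right vertices, and define $W_R$ symmetrically.  Both contain
$W_K=\prod_eW_e$ as a standard parabolic subgroup.  The {\bf bimodule of the
network} is $M=\cH(W_L)\otimes_{\cH(W_K)}\cH(W_R)$.  Let $\widetilde W$ be the
Coxeter group obtained by gluing the Coxeter graphs of $W_L$ and $W_R$ along $K$,
with the label $\infty$ on every pair of generators that lies in neither group.
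Then $M$ is the bimodule of the double coset $W_LW_R$ in $\widetilde W$, so
Lemma~\ref{l:coset} applies to it.

Let $A_b$ be the set of shortest representatives of $W_b/K_b$ if $b$ is a left
vertex, and of $K_b\backslash W_b$ if $b$ is a right vertex.  A {\bf state} $z$ is
a choice of $a_b\in A_b$ for each vertex and $u_e\in W_e$ for each edge.  The
states index the basis $\{H_z\}$ of $M$, and in the network of a double coset we
identify them with its elements.  We will mostly use the basis
\[ m_z=\prod_{b\text{ left}}H_{a_b}\cdot\prod_eC_{u_e}\otimes
\prod_{b\text{ right}}H_{a_b}. \]
We regard $M$ as the tensor product over $\Z[v,v^{-1}]$ of one factor for each
vertex, with basis $A_b$, and one factor $\cH(W_e)$ for each edge, with basis
$\{C_u\}$.  All matrices are written in the basis $\{m_z\}$ and act on columns.

\subsection{Commuting operators}

For a left vertex $b$ and $a\in A_b$, write
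$\overline{H_a}=\sum_{a'\in A_b}H_{a'}r_{a',a}$ with
$r_{a',a}\in\cH(K_b)=\bigotimes_{e\ni b}\cH(W_e)$.  Let $Q_b$ be the linear
operator that acts on the factors of $b$ and its edges by
\[ Q_b(a\otimes h)=\sum_{a'}a'\otimes\overline{r_{a',a}}\,h, \]
and acts trivially on the other factors.  For a right vertex, define $Q_b$ in the
mirror-image way, using right multiplication.  Two of these operators share only
edge factors, on which one acts from the left and the other from the right.  Hence
{\em the operators $Q_b$ commute}.  The operator
\[ X_b=1-Q_b \]
strictly lowers $\ell(a_b)$ and fixes $a_c$ for $c\neq b$.

From now on we put $t=v^{-1}$.  Let $\pi$ be the operator on Laurent polynomials
in $t$, and on matrices of them, that keeps only the negative powers.  For
$U\subseteq B$ put $Q_U=\prod_{b\in U}Q_b$.  There is exactly one matrix $g_U$ such
that
\begin{equation}\label{e:birkhoff}
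g_U-1\text{ has entries in }t^{-1}\Z[t^{-1}]\quad\text{and}\quad
Q_Ug_U\text{ has entries in }\Z[t].
\end{equation}
Indeed, these conditions say that $g_U=1+\pi((1-Q_U)g_U)$, and $1-Q_U$ strictly
lowers $\sum_b\ell(a_b)$.  The matrix $g_U$ is unitriangular, and for $b\in U$ we
define
\[ \gamma_{U,b}=g_{U\setminus b}^{-1}\,g_U. \]

\begin{proposition}\label{p:positive}
The column of $g_B$ indexed by $w$ is the element $C_w$ of $M$.  For every
$b\in B$, the entries of $\gamma_{B,b}$ lie in $\N[v]$.
\end{proposition}

\begin{proof}
Let $g$ be the matrix whose columns are the $C_w$.  Since
$m_z\in H_z+\sum v\Z[v]H_{z'}$, the entries of $g-1$ lie in $v\Z[v]$.  Let $\psi$
be the antilinear map that fixes every $m_z$.  The $C_{u_e}$ are bar-invariant, so
the definition of $Q_b$ shows that the bar involution of $M$ is $\psi\circ Q_B$.
Bar-invariance of $C_w$ now gives $Q_BC_w=\psi(C_w)$, whose coordinates lie in
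$\Z[t]$.  Thus $g=g_B$.

Suppose that $b$ is a left vertex; the other case is symmetric.  For a state $z$,
let $z^\circ$ be obtained by replacing $a_b$ with $1$.  The states with $a_b=1$
span a submodule that is stable under all $Q_c$, and $Q_b$ is the identity on it.
So column $z^\circ$ of $g_{B\setminus b}$ is $C_{z^\circ}$.  The operator
$Q_{B\setminus b}$ acts trivially on the factor of $b$, so column $z$ of
$g_{B\setminus b}$ is $H_{a_b}C_{z^\circ}$.  Let $T$ consist of all generators of
$\widetilde W$ except those in $W_b\setminus K_b$.  Then $z^\circ\in\widetilde W_T$
and $a_b$ is shortest in $a_b\widetilde W_T$.  The entries of $\gamma_{B,b}$ are
therefore coefficients of Kazhdan--Lusztig elements of $\widetilde W$ in a hybrid
basis, and Theorem~\ref{t:hybrid} applies.
\end{proof}

\section{An integral formula for hybrid coefficients}\label{s:integral}

Fix any total order on $B$.  We write $X_b(y)$ for the matrix $X_b$ with $y$
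substituted for $t$.  All integrals are over circles centered at $0$, with the
measure $dy/2\pi\sqrt{-1}$.  For a Laurent polynomial $f$ we have
\begin{equation}\label{e:cauchy}
\oint\frac{f(y)}{y'-y}=
\begin{cases}
(\pi f)(y')&\text{if }|y|<|y'|,\\
(\pi f)(y')-f(y')&\text{if }|y|>|y'|.
\end{cases}
\end{equation}
Given a word $c_1\cdots c_r$ in the alphabet $B$, we integrate $y_1,\dots,y_r$
over circles of distinct radii smaller than $|t|$, chosen so that
\begin{equation}\label{e:radii}
|y_i|>|y_j|\quad\text{if }c_i>c_j,\text{ or if }c_i=c_j\text{ and }i<j.
\end{equation}

\begin{lemma}\label{l:words}
For $U\subseteq B$ we have
\begin{align*}
g_U&=\sum\oint\frac{X_{c_1}(y_1)\cdots X_{c_r}(y_r)}
{(t-y_1)(y_1-y_2)\cdots(y_{r-1}-y_r)},\\
g_U^{-1}&=\sum\oint\frac{X_{c_1}(y_1)\cdots X_{c_r}(y_r)}
{(y_1-y_2)\cdots(y_{r-1}-y_r)(y_r-t)},
\end{align*}
where the sums are over all words in $U$, and the empty word contributes $1$.
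\end{lemma}

\begin{proof}
Only finitely many words contribute.  Label $U$ as $1<\cdots<m$, so that
$Q_U=Q_1\cdots Q_m$.  Let $g$ be the first sum.  Let $f_c(y_1)$ be the sum of its
terms with $c_1=c$, with the factor $1/(t-y_1)$ and the integration over $y_1$
omitted.  By \eqref{e:cauchy} and \eqref{e:radii},
\[ g=1+\sum_c\pi f_c\qquad\text{and}\qquad f_c=X_cG_c,\quad\text{where }
G_c=g-\sum_{c'>c}f_{c'}. \]
Hence $G_{c-1}=G_c-f_c=Q_cG_c$.  Since $G_m=g$, we obtain
$Q_Ug=G_0=1-\sum_c(f_c-\pi f_c)$, which has no negative powers.  So $g$ satisfies
\eqref{e:birkhoff}.

Let $g'$ be the second sum, and define $f'_c(y_r)$ in the same way from the words
that end in $c$.  Now
\[ g'=1-\sum_c\pi f'_c\qquad\text{and}\qquad f'_c=G'_cX_c,\quad\text{where }
G'_c=g'+\sum_{c'\geq c}f'_{c'}. \]
Hence $G'_{c+1}=G'_cQ_c$, and $g'=G'_1Q_U$, where $G'_1$ has no negative powers.
It follows that $g'g=G'_1Q_Ug$ has no negative powers.  On the other hand $g'g-1$
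has only negative powers, so $g'g=1$.
\end{proof}

It is convenient to index the variables by occurrences of letters.  For
$\mathbf n=(n_b)\in\N^U$, call the pairs $(b,i)$ with $1\leq i\leq n_b$ the {\bf
steps} of $b$, and let $V_{\mathbf n}$ be the set of all steps.  Each step $s$ has
a variable $y_s$, and we fix radii with $|y_{b,i}|>|y_{c,j}|$ if $b>c$, or if $b=c$
and $i<j$.  We adjoin a symbol $\star$ with $y_\star=t$.  For a total order
$\sigma=(s_0,s_1,\dots,s_r)$ on $V_{\mathbf n}\cup\{\star\}$, put
\[ L_\sigma=\prod_{i=1}^r\frac1{y_{s_{i-1}}-y_{s_i}}, \]
and let $X_\sigma$ be the product of the matrices $X_b(y_{b,i})$, written from left
to right in the order $\sigma$.  Given $b_0\in U$, we say that $\sigma$ is {\bf
compatible} if it lists the steps of each vertex in the order $(b,1),(b,2),\dots$
and lists $\star$ before all steps of $b_0$.  Multiplying the formulas of
Lemma~\ref{l:words} for $g_{U\setminus b_0}^{-1}$ and $g_U$ gives
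\begin{equation}\label{e:gamma}
\gamma_{U,b_0}=\sum_{\mathbf n\in\N^U}\oint\ \sum_{\sigma\text{ compatible}}
X_\sigma L_\sigma .
\end{equation}

The matrix $X_\sigma$ depends on much less than $\sigma$.  A {\bf shuffle} of an
edge is a total order on the steps of its incident vertices that lists the steps of
each vertex in order.  Let $\tau=(\tau_e)$ be any family of shuffles, one for each
edge.  Expand each $X_b(y_{b,i})$ into tensor products of operators on the
individual factors of $M$.  Multiply these operators in the order
$(b,1),(b,2),\dots$ on the factor of $b$, and in the order $\tau_e$ on the factor
of $e$.  By multilinearity this defines a matrix $X_\tau$.  If $\tau$ is induced by
a compatible order $\sigma$, then $X_\tau=X_\sigma$.  However, $X_\tau$ is defined
even when no total order induces $\tau$.

\begin{definition}
A {\bf diagram} $\cD$ is a network together with a {\bf root} $b_0\in B$, a {\bf
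source} state $z$ and a {\bf target} state $z'$, such that $\ell(a'_b)<\ell(a_b)$
for every vertex $b$.  Its {\bf weight} $\gamma(\cD)$ is the $(z',z)$ entry of
$\gamma_{B,b_0}$.  Its {\bf size} is $\sum_b(\ell(a_b)-\ell(a_b'))$.
\end{definition}

By Proposition~\ref{p:positive}, every weight lies in $\N[v]$.  Given states $z$
and $z'$ of a network, let $U_0$ be the set of vertices with $a'_b\neq a_b$.  We
say that $(z',z)$ is a {\bf move} for $(U,b_0)$ if $b_0\in U_0\subseteq U$, if
$\ell(a'_b)<\ell(a_b)$ for all $b\in U_0$, and if $u'_e=u_e$ for all edges not
incident to $U_0$.  A move has a diagram with root $b_0$, obtained by keeping only
the vertices in $U_0$ and the edges incident to them.

\begin{lemma}\label{l:moves}
The diagonal entries of $\gamma_{U,b_0}$ equal $1$.  For $z'\neq z$, the $(z',z)$
entry is the weight of the diagram of $(z',z)$ if this pair is a move for
$(U,b_0)$, and is $0$ otherwise.
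\end{lemma}

\begin{proof}
A term of \eqref{e:gamma} contributes to the $(z',z)$ entry only if the vertices
with $n_b>0$ are exactly those of $U_0$.  It then lowers their lengths and acts
trivially on the edges not incident to them.  The terms with $n_{b_0}=0$ add up to
$g_{U\setminus b_0}^{-1}g_{U\setminus b_0}=1$.  For a move, the contributing terms
are those of \eqref{e:gamma} for its diagram.
\end{proof}

\section{The covering construction}\label{s:cover}

\subsection{Sums over total orders}

Fix a nonempty set $V=V_{\mathbf n}$ of steps.  We write points of $\R^V$ as
$p=(p_s)$ and set $p_\star=0$.  A total order $\sigma=(s_0,\dots,s_r)$ on
$V\cup\{\star\}$ has a {\bf chamber} $\{p_{s_0}\leq\cdots\leq p_{s_r}\}$.  A cone
$C$ defined by inequalities $p_s\leq p_{s'}$ is either a union of chambers or has
empty interior.  Let $L(C)$ be the sum of $L_\sigma$ over the chambers contained in
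$C$.  This is Greene's function \cite{Greene}, and the proof of the next lemma uses
its interpretation in \cite{BFLR}.

\begin{lemma}\label{l:polyhedron}
Let $\Delta\subseteq\R^V$ be a polyhedron with nonempty interior, defined by
inequalities of the form $p_s-p_{s'}\leq c$.  Let $\rec\Delta$ be its recession
cone, and let $T_q\Delta$ be its cone of feasible directions at a vertex $q$.  Then
\[ L(\rec\Delta)=\sum_{q}L(T_q\Delta). \]
\end{lemma}

\begin{proof}
We use two facts about polyhedral cones \cite[Chapters 5 and 8]{Barvinok}.  First,
taking polar cones $C\mapsto C^\circ$ preserves linear relations among indicator
functions.  Second, there is a map $\Phi$ from cones to rational functions that
preserves such relations, vanishes on cones that contain a line, and sends a
pointed cone $C$ to $\int_Ce^{-\langle m,y\rangle}dm$.  In particular $\Phi$
vanishes on cones with empty interior.

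Identify the dual of $\R^V$ with the vectors in $\R^{V\cup\{\star\}}$ whose
coordinates sum to zero.  The polar of the chamber of $\sigma$ is spanned by the
lattice basis $\{\epsilon_{s_{i-1}}-\epsilon_{s_i}\}$, where the $\epsilon_s$ are
the unit vectors, so $\Phi$ takes the value $L_\sigma$ on it.  The polar of a cone
with empty interior contains a line.  It follows that $L(C)=\Phi(C^\circ)$ for
every cone $C$ defined by inequalities $p_s\leq p_{s'}$.

If $\Delta$ has a vertex, the normal cones $(T_q\Delta)^\circ$ have disjoint
interiors and their union is $(\rec\Delta)^\circ$.  Applying $\Phi$ gives the
result.  If $\Delta$ has no vertex, then $(\rec\Delta)^\circ$ has empty interior
and both sides vanish.
\end{proof}

\subsection{Lifts of a diagram}

Let $\cD$ be a diagram, and choose an integer $\omega(b,e)$ for each incident pair
of a vertex and an edge.  The {\bf cover} defined by $\omega$ has vertices $(b,n)$
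and edges $(e,n)$ for $n\in\Z$, and $(b,n)$ is incident to $(e,n+\omega(b,e))$
whenever $b$ is incident to $e$.  We call $n$ the {\bf height}.  Each copy carries
the same group as the original, and copies of left vertices are left.

\begin{definition}\label{d:lift}
A {\bf lift} of $\cD$ is a choice of sequences $(a_{b,n})_{n\in\Z}$ in $A_b$ for
each vertex and $(u_{e,n})_{n\in\Z}$ in $W_e$ for each edge.  The sequences must
agree with the source for $n\gg0$ and with the target for $n\ll0$.  Call $(b,n)$
{\bf active} if $a_{b,n}\neq a_{b,n+1}$.  We require the following.
\begin{enumerate}
\item If $(b,n)$ is active, then $\ell(a_{b,n})<\ell(a_{b,n+1})$.
\item If $(e,n)$ is not incident to an active vertex, then $u_{e,n}=u_{e,n+1}$.
\item The lowest active copy of the root $b_0$ is $(b_0,0)$.
\item The active vertices induce a connected subgraph of the cover.
\end{enumerate}
A lift determines a diagram.  Its network consists of the active vertices and the
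edges incident to them, and its root is $(b_0,0)$.  Its source has entries
$a_{b,n+1}$ and $u_{e,n+1}$ at $(b,n)$ and $(e,n)$, and its target has entries
$a_{b,n}$ and $u_{e,n}$ there.
\end{definition}

We use the same symbol for a lift and its diagram, although different lifts may
have isomorphic diagrams.  A lift has the same size as $\cD$, and its number of
vertices is at most this size.  By (3) and (4) its heights are bounded, so there
are finitely many lifts.

\begin{theorem}\label{t:cover}
For every diagram $\cD$ and every choice of $\omega$,
\[ \gamma(\cD)=\sum_{\cD'}\gamma(\cD'), \]
where the sum is over the lifts $\cD'$ of $\cD$.
\end{theorem}

\begin{proof}
We start from the $(z',z)$ entry of \eqref{e:gamma}, to which only the
$\mathbf n$ with all $n_b\geq1$ contribute.  Fix such an $\mathbf n$ and put
$V=V_{\mathbf n}$.  The chambers of the compatible orders fill the cone
\[ \cC=\{p\in\R^V: p_{b,1}\leq p_{b,2}\leq\cdots\text{ for all }b,\text{ and }
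0\leq p_{b_0,1}\}. \]
For each full edge $e$, with vertices $b$ and $c$, cut $\cC$ by all the hyperplanes
\begin{equation}\label{e:walls}
p_{b,i}+\omega(b,e)=p_{c,j}+\omega(c,e).
\end{equation}
Let $\Delta$ run over the resulting closed regions.  An interior point $p$ of
$\Delta$ determines a family $\tau(\Delta)$ of shuffles, in which the steps
$(b,i)$ at an edge $e$ are listed by increasing $p_{b,i}+\omega(b,e)$.

The chamber of a compatible order $\sigma$ lies in $\rec\Delta$ for exactly one
region $\Delta$, namely the one that contains all large multiples of an interior
point of the chamber.  For this region, $\tau(\Delta)$ is induced by $\sigma$.
Hence Lemma~\ref{l:polyhedron} gives
\begin{equation}\label{e:displace}
\sum_{\sigma\text{ compatible}}X_\sigma L_\sigma
=\sum_\Delta X_{\tau(\Delta)}L(\rec\Delta)
=\sum_q\ \sum_{\Delta\ni q}X_{\tau(\Delta)}L(T_q\Delta).
\end{equation}
Here $q$ runs over the vertices of the subdivision of $\cC$.  Such a point is a
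vertex of every region that contains it.

{\bf The vertices.}  Each wall of $\cC$ and each hyperplane \eqref{e:walls} fixes
the difference of two coordinates.  So $q\in\cC$ is a vertex exactly when the walls
and hyperplanes through $q$ link up all of $V\cup\{\star\}$.  In that case $q$ has
integer coordinates.  Assign the step $(b,i)$ to the vertex $(b,q_{b,i})$ of the
cover, and call a vertex of the cover occupied if it receives a step.  The walls of
$\cC$ through $q$ link the steps assigned to the same vertex, and they link $\star$
to $(b_0,1)$ if $q_{b_0,1}=0$.  The hyperplanes \eqref{e:walls} through $q$ link
the steps assigned to adjacent vertices of the cover.  Thus an integer point of
$\cC$ is a vertex if and only if the occupied vertices satisfy conditions (3) and
(4) of Definition~\ref{d:lift}.  The pair $(\mathbf n,q)$ is equivalent to this set
of occupied vertices together with a positive number of steps for each of them.

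{\bf The terms at one vertex.}  Fix $q$, and regard $V$ as the set of steps of the
network formed by the occupied vertices and their edges, with root $(b_0,0)$.  The
cones $T_q\Delta$ for $\Delta\ni q$ subdivide $T_q\cC$, and the chambers in
$T_q\cC$ are those of the orders $\sigma'$ that are compatible for this new
network.  Suppose that the chamber of $\sigma'$ lies in $T_q\Delta$.  Then the
shuffle of $e$ in $\tau(\Delta)$ lists the steps by increasing height
$q_{b,i}+\omega(b,e)$, and breaks ties according to $\sigma'$.  Likewise, the steps
of $b$ are listed by increasing height $q_{b,i}$.

On each tensor factor of $M$, the product that defines $X_{\tau(\Delta)}$ is
therefore a product of blocks, one for each height, with the greatest height on the
right.  Expand its entry by summing over a basis element between consecutive
blocks.  These basis elements are the $a_{b,n}$ and $u_{e,n}$.  The block at height
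$n$ on the factor of $b$ or $e$ is the operator by which $X_{\sigma'}$ acts on the
factor of $(b,n)$ or $(e,n)$ in the new network.  An empty block is the identity,
and a nonempty block on the factor of $b$ strictly lowers length.  So in every
nonzero term the active vertices are the occupied ones, and conditions (1) and (2)
hold.  We conclude that the $(z',z)$ entry of the term $q$ of \eqref{e:displace} is
\[ \sum_{\cD'}\ \sum_{\sigma'\text{ compatible}}
(X_{\sigma'})_{\text{target}(\cD'),\,\text{source}(\cD')}\ L_{\sigma'}, \]
where $\cD'$ runs over the lifts whose active vertices are the occupied ones.

{\bf Integration.}  Order the occupied vertices by declaring $(b,n)>(c,n')$ if
$b>c$, or if $b=c$ and $n<n'$.  The radii already chosen for the $y_s$ then obey
the rule of Section~\ref{s:integral} for the new network.  Now integrate, and sum
over $\mathbf n$ and $q$.  For each lift $\cD'$ we obtain a sum over all positive
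numbers of steps at its vertices, and this sum is formula \eqref{e:gamma} for
$\gamma(\cD')$.
\end{proof}

\begin{example}
Let $W$ be of affine type $\widetilde A_3$, with generators $s_0,s_1,s_2,s_3$ in
cyclic order.  Take $I=\{s_1,s_2,s_3\}$, $J=\{s_1,s_0,s_3\}$ and $d=1$.  The
network has two vertices, joined by two edges $e_1$ and $e_3$ with generators $s_1$
and $s_3$.  Let $w=(s_1s_3s_2)(s_0s_1s_3)$ and $x=s_1s_3$, and abbreviate $C_{s_i}$
to $C_i$.  Comparing degrees shows that $C_w=C_1C_3C_2C_0C_1C_3-C_x$.  The terms in
which the left vertex has state $1$ add up to
\[ vC_1C_3C_0C_1C_3-C_x=vC_{s_1s_3s_0s_1s_3}+v^2C_x. \]
So the diagram with source $w$ and target $x$, rooted at the left vertex, has
weight $v^2$.

Let $\omega$ be $1$ on the right end of $e_3$ and $0$ elsewhere.  In one lift both
vertices are active at height $0$ only, and $u_{e_3,1}=s_3$.  Its graph is the
single edge $e_1$, while $e_3$ has become two loose edges.  Call their generators
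$s_3$ on the left and $s_3'$ on the right.  The Kazhdan--Lusztig element of the
source is $C_1C_{s_3s_2s_3}C_0C_1C_{s_3'}$, and its terms with left state $1$ add
up to $v^2C_3(C_{s_1s_0s_1}+C_1)C_{s_3'}$.  The target is $s_1s_3s_3'$, so this
lift has weight $v^2$.  By Theorem~\ref{t:cover}, all other lifts have weight $0$.
\end{example}

\subsection{Reduction to trees}

We define a multiset $\Trees(\cD)$ of diagrams recursively.  If the graph of $\cD$
is disconnected, it is empty.  If the graph is a tree, it is $\{\cD\}$.  Otherwise,
choose an incident pair $(b,e)$ on a cycle by some fixed polynomial-time rule.  Put
$\omega=1$ on this pair and $\omega=0$ elsewhere, and let $\Trees(\cD)$ be the
disjoint union of the multisets $\Trees(\cD')$ over all lifts $\cD'$.  An element
of $\Trees(\cD)$ is thus specified by a sequence of successive lifts.

\begin{lemma}\label{l:trees}
Suppose that $\cD$ has size $\delta$ and that its groups $W_b$ have rank at most
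$r$.  Then each sequence of lifts in this recursion has length at most
$\delta(r\delta+1)$, and
\[ \gamma(\cD)=\sum_{\cT\in\Trees(\cD)}\gamma(\cT). \]
\end{lemma}

\begin{proof}
Every vertex has an active copy, so a lift has at least as many vertices as $\cD$.
Suppose that it has equally many, so that each $b$ is active at a single height
$n_b$.  A full edge $e$ with vertices $b$ and $c$ has a full copy in the lift only
if $n_b+\omega(b,e)=n_c+\omega(c,e)$, and then it has exactly one.  These equations
cannot hold for all edges of the chosen cycle, since their sum around the cycle
reads $0=\pm1$.  So each lift has more vertices, or has equally many vertices and
fewer full edges.  There are never more than $\delta$ vertices or $r\delta$ full
edges, which gives the bound.

If the graph is disconnected, there are no lifts for $\omega=0$, so $\gamma(\cD)=0$
by Theorem~\ref{t:cover}.  The formula now follows by applying
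Theorem~\ref{t:cover} at each stage of the recursion.
\end{proof}

\section{The forest formula}\label{s:forest}

\subsection{Weights of trees}

Let $\cT$ be a diagram whose graph is a tree.  Each full edge joins a {\bf parent}
to a {\bf child}, the parent being nearer to the root $b_0$.  Fix positive numbers
of steps at the vertices, and let $\tau_e$ be a shuffle of a full edge.  For a step
$s$ of the child, let $s^-$ be the step immediately before $s$ in $\tau_e$, and let
$s^+$ be the first step of the parent after $s$.  Put
\[ \kappa(\tau_e)=\prod_s\left(\frac1{y_s-y_{s^+}}-\frac1{y_s-y_{s^-}}\right), \]
where $s$ runs over the steps of the child, and a fraction is omitted if $s^+$ or
$s^-$ does not exist.  Let $\sigma_0$ be the order $(\star,(b_0,1),(b_0,2),\dots)$.

\begin{lemma}\label{l:insert}
For every family $\tau$ of shuffles, the sum of $L_\sigma$ over the compatible
orders that induce $\tau$ is $L_{\sigma_0}\prod_{e\text{ full}}\kappa(\tau_e)$.
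\end{lemma}

\begin{proof}
Inserting a new element $s$ between consecutive elements $r$ and $r'$ of a total
order multiplies $L_\sigma$ by
\[ \frac{y_r-y_{r'}}{(y_r-y_s)(y_s-y_{r'})}=\frac1{y_s-y_{r'}}-\frac1{y_s-y_r}. \]
The right side is also correct for an insertion at either end, if we omit the
fraction that is undefined.  Build $\sigma$ from $\sigma_0$ by inserting the steps
of the other vertices in order, treating each parent before its children.  The
graph is a tree, so the only constraint on a step $s$ is that it be placed after
$s^-$ and before $s^+$.  The sum over the allowed positions telescopes to the
factor of $s$ in $\kappa(\tau_e)$.
\end{proof}

\begin{proposition}\label{p:dp}
Fix $k$.  The weight of a diagram whose graph is a tree, and whose groups $W_b$
have order at most $k$, can be computed in time polynomial in the number of
vertices.
\end{proposition}

\begin{proof}
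In this proof, ``bounded'' means bounded in terms of $k$.  Expand the elements
$\overline{r_{a',a}}$ in the Kazhdan--Lusztig basis of $\cH(K_b)$.  This writes
$X_b(y)$ as a sum of a bounded number of terms.  Each term is the product of a
Laurent polynomial in $y$, a matrix unit $a\mapsto a'$ on the factor of $b$ with
$\ell(a')<\ell(a)$, and the operator of multiplication by some $C_u$ on each
incident edge.  A {\bf history} of $b$ is a sequence of such terms, one for each
step, whose matrix units compose to take the source state of $b$ to its target
state.  The number of histories of $b$ is bounded, and so is the number of steps in
each.

For a history $\eta$ of $b$, let $\xi(\eta)$ be the product of its Laurent
polynomials and of the (target, source) entries of its products on the loose edges
at $b$.  Suppose that $e$ joins a parent with history $\eta$ to a child with
history $\eta'$.  Let $\phi_e(\eta,\eta',\tau_e)$ be the (target, source) entry of
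the product of their operators on $\cH(W_e)$ in the order $\tau_e$.  These
quantities are Laurent polynomials taken from a finite table.

Order the vertices so that parents are greater than their children.  For a vertex
$c$ joined by $e$ to its parent, and a history $\eta$ of that parent, define
\begin{equation}\label{e:message}
F_c(\eta)=\sum_{\eta',\,\tau_e}\oint\xi(\eta')\,\phi_e(\eta,\eta',\tau_e)\,
\kappa(\tau_e)\prod_{c'}F_{c'}(\eta').
\end{equation}
Here $\eta'$ runs over the histories of $c$, the vertex $c'$ runs over the children
of $c$, and the integral is over the variables of $c$.  By \eqref{e:gamma} and
Lemma~\ref{l:insert},
\begin{equation}\label{e:root}
\gamma(\cT)=\sum_\eta\oint\xi(\eta)\,L_{\sigma_0}\prod_cF_c(\eta),
\end{equation}
where $\eta$ runs over the histories of the root and $c$ over its children.

Expand $\kappa(\tau_e)$ into products with one fraction $1/(y_s-y_{s^\pm})$ for
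each step $s$ of $c$.  We always have $|y_s|<|y_{s^\pm}|$.  Integrate the variables
of $c$ from the last to the first.  By \eqref{e:cauchy}, each integration keeps the
monomials with a negative power of $y_s$, substitutes $y_{s^\pm}$ for $y_s$, and
changes the sign.  So, by induction from the leaves, $F_c(\eta)$ is a Laurent
polynomial in the variables of the parent.  The integral \eqref{e:root} is
evaluated in the same way.

These operations increase neither the largest $\ell^1$-norm of an exponent vector
nor the sum of the absolute values of the coefficients.  If the subtree at $c$ has
$n$ vertices, it follows that the exponents in $F_c(\eta)$ are $O(n)$ and its
coefficients have $O(n)$ digits.  All polynomials in \eqref{e:message} and
\eqref{e:root} involve a bounded number of variables, so they have polynomially
many terms.  Each vertex requires a bounded number of operations on them.
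\end{proof}

\subsection{Forests for a double coset}

Let $W$ be any Coxeter group, let $W_I$ and $W_J$ be finite, and let
$x,w\in W_IdW_J$.  Number the vertices of the network of the double coset as
$b_1,\dots,b_m$, and put $B_j=\{b_1,\dots,b_j\}$.

\begin{definition}
A {\bf forest} $F$ for $(x,w)$ consists of states $z_0,z_1,\dots,z_m=w$ and, for
each $j$ with $z_{j-1}\neq z_j$, a tree $\cT_j$, subject to two conditions.
\begin{enumerate}
\item The states $z_0$ and $x$ agree at every vertex.
\item If $z_{j-1}\neq z_j$, then $(z_{j-1},z_j)$ is a move for $(B_j,b_j)$, and
$\cT_j\in\Trees(\cD_j)$, where $\cD_j$ is the diagram of this move.
\end{enumerate}
The {\bf weight} of the forest is
\[ \wt(F)=\prod_eh_{u_e(x),u_e(z_0)}\cdot\prod_{j:\,z_{j-1}\neq z_j}\gamma(\cT_j), \]
where the first product consists of Kazhdan--Lusztig polynomials of the groups
$W_e$.
\end{definition}

\begin{theorem}\label{t:forest}
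Every forest has weight in $\N[v]$, and
\[ v^{\ell(w)-\ell(x)}P_{x,w}(v^{-2})=\sum_F\wt(F), \]
where the sum is over the forests for $(x,w)$.
\end{theorem}

\begin{proof}
The weights are nonnegative by Theorem~\ref{t:hybrid} and
Proposition~\ref{p:positive}.  By Lemma~\ref{l:coset}, the left side is the
coefficient of $H_x$ in the element $C_w$ of $M$.  By
Proposition~\ref{p:positive}, we have $C_w=\sum_{z_0}(g_B)_{z_0,w}\,m_{z_0}$.  The
coefficient of $H_x$ in $m_{z_0}$ is $\prod_eh_{u_e(x),u_e(z_0)}$ if $z_0$ and $x$
agree at every vertex, and is $0$ otherwise.  Since $g_\emptyset=1$, we have
\[ g_B=\gamma_{B_1,b_1}\gamma_{B_2,b_2}\cdots\gamma_{B_m,b_m}. \]
Expand this product, and evaluate its entries by Lemmas~\ref{l:moves} and
\ref{l:trees}.
\end{proof}

If $d=1$, the double coset contains every $x\leq w$.  In that case
Theorem~\ref{t:forest} gives the whole Kazhdan--Lusztig element $C_w$ of $\cH(W)$.

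\begin{theorem}\label{t:sharpP}
For each fixed $k$, the following functions are in $\sP$.
\begin{enumerate}
\item The input is the network of a double coset $W_IdW_J$ in any Coxeter group,
in which every irreducible factor of $W_I$ and $W_J$ has order at most $k$,
together with two states $x,w$ and an integer $i$.  The output is the coefficient
of $q^i$ in $P_{x,w}(q)$.
\item The input is a division of the rows and of the columns of an $N\times N$
matrix into intervals of length at most $k$, two permutations $x,w\in S_N$ whose
matrices have the same number of $1$'s in every cell, and an integer $i$.  The
output is the coefficient of $q^i$ in $P_{x,w}(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), the diagrams $\cD_j$ have size $O(m)$, and so do all their successive
lifts.  The function $\omega$ takes only the values $0$ and $1$, so the heights in
each lift are $O(m)$.  A lift therefore has a description of polynomial length, and
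the conditions of Definition~\ref{d:lift} can be checked in polynomial time.  By
Lemma~\ref{l:trees}, each $\cT_j$ is specified by polynomially many lifts.  Hence a
forest is an object of polynomial size that can be recognized in polynomial time.
Lifting introduces no new groups $W_b$, so Proposition~\ref{p:dp} computes $\wt(F)$
in polynomial time.

Let $c(F)\in\N$ be the coefficient of $v^{\ell(w)-\ell(x)-2i}$ in $\wt(F)$.  The
difference $\ell(w)-\ell(x)$ can be read from the states.  By
Theorem~\ref{t:forest}, the coefficient of $q^i$ in $P_{x,w}(q)$ is the number of
pairs $(F,c)$ in which $F$ is a forest and $c$ is an integer, written in binary,
with $1\leq c\leq c(F)$.  These pairs have polynomial size and can be recognized in
polynomial time.

For (2), the permutations lie in a double coset whose factors have order at most
$k!$, by Example~\ref{e:grid}.  Its network and the states of $x$ and $w$ are found
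in polynomial time by sorting within the intervals, so (1) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atkinson} F.~V. Atkinson, \emph{Some aspects of Baxter's functional
equation}, J. Math. Anal. Appl. \textbf{7} (1963), 1--30.

\bibitem{Barvinok} A. Barvinok, \emph{Integer points in polyhedra}, European
Mathematical Society, Z\"urich, 2008.

\bibitem{BMS} A. Bhattacharya, A. Mishra and S. Srivastava, \emph{On factorization
of matrix of Kazhdan--Lusztig polynomials}, arXiv:2602.19508.

\bibitem{BB} L.~J. Billera and F. Brenti, \emph{Quasisymmetric functions and
Kazhdan--Lusztig polynomials}, Israel J. Math. \textbf{184} (2011), 317--348.

\bibitem{BKPST} S.~C. Billey, M. Konvalinka, T.~K. Petersen, W. Slofstra and B.~E.
Tenner, \emph{Parabolic double cosets in Coxeter groups}, Electron. J. Combin.
\textbf{25} (2018), Paper 1.23.

\bibitem{BW} S.~C. Billey and G.~S. Warrington, \emph{Kazhdan--Lusztig polynomials
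for $321$-hexagon-avoiding permutations}, J. Algebraic Combin. \textbf{13} (2001),
111--136.

\bibitem{Boe} B.~D. Boe, \emph{Kazhdan--Lusztig polynomials for Hermitian symmetric
spaces}, Trans. Amer. Math. Soc. \textbf{309} (1988), 279--294.

\bibitem{BFLR} A. Boussicault, V. F\'eray, A. Lascoux and V. Reiner, \emph{Linear
extension sums as valuations on cones}, J. Algebraic Combin. \textbf{35} (2012),
573--610.

\bibitem{Brenti} F. Brenti, \emph{Lattice paths and Kazhdan--Lusztig polynomials},
J. Amer. Math. Soc. \textbf{11} (1998), 229--259.

\bibitem{BFL} P. Bressler, M. Finkelberg and V. Lunts, \emph{Vanishing cycles on
Grassmannians}, Duke Math. J. \textbf{61} (1990), 763--777.

\bibitem{Deodhar} V.~V. Deodhar, \emph{A combinatorial setting for questions in
Kazhdan--Lusztig theory}, Geom. Dedicata \textbf{36} (1990), 95--119.

\bibitem{EW} B. Elias and G. Williamson, \emph{The Hodge theory of Soergel
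bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric
varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{Greene} C. Greene, \emph{A rational-function identity related to the
Murnaghan--Nakayama formula for the characters of $S_n$}, J. Algebraic Combin.
\textbf{1} (1992), 235--255.

\bibitem{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and
positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem{JW} B. Jones and A. Woo, \emph{Mask formulas for cograssmannian
Kazhdan--Lusztig polynomials}, Ann. Comb. \textbf{17} (2013), 151--203.

\bibitem{KS} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal
bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups
and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

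\bibitem{KL80} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e
duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem{Lascoux} A. Lascoux, \emph{Polyn\^omes de Kazhdan--Lusztig pour les
vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{321} (1995), 667--670.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \&
Lusztig pour les grassmanniennes}, Ast\'erisque \textbf{87--88} (1981), 249--266.

\bibitem{LW} N. Libedinsky and G. Williamson, \emph{Kazhdan--Lusztig polynomials
and subexpressions}, J. Algebra \textbf{568} (2021), 181--192.

\bibitem{Pak} I. Pak, \emph{What is a combinatorial interpretation?}, Proc. Sympos.
Pure Math. \textbf{110} (2024), 191--260.

\bibitem{Weist} T. Weist, \emph{Localization in quiver moduli spaces}, Represent.
Theory \textbf{17} (2013), 382--425.

\bibitem{Wil} G. Williamson, \emph{A reducible characteristic variety in type $A$},
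arXiv:1405.3479.

\bibitem{XZ} X. Xie and Q. Zhou, \emph{Parabolic filtrations of Soergel bimodules},
arXiv:2610.33490.

\bibitem{Zel} A.~V. Zelevinsky, \emph{Small resolutions of singularities of
Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983), 142--144.

\end{thebibliography}

\end{document}
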